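\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{reduction}{Reduction Lemma}
\newtheorem*{selection}{Selection Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\itshape Claim. #2}\par\smallskip}

\title{Perturbation of unbounded operators without loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A55, 47A75, 26A24}
\keywords{Perturbation theory, regularity of eigenvalues, Peano derivatives}

\begin{document}

\begin{abstract}
A weakly $C^1$ curve of self-adjoint operators with common domain and compact resolvent has $C^1$ eigenvalues. This settles a problem of Kriegl and Michor. Twice differentiability and the class $W^{2,1}$ pass to the eigenvalues as well. For a $C^k$ curve, $k\ge2$, the eigenvalues can be chosen with Taylor expansions of order $k$ everywhere, and their $k$-th Peano derivatives are locally in $L^{1/(k-1)}$. This exponent is optimal for every $k$. Self-adjointness may be replaced by uniform semisimplicity in a Banach space.
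\end{abstract}

\maketitle

\begin{theorem}
Consider closed operators $A(t)$, $t\in\R$, in a complex Banach space, all with the same domain and with compact resolvent. Suppose that the curve $A$ is uniformly semisimple, as is every curve of self-adjoint or normal operators of this kind.
\begin{enumerate}
\item[(A)] If $A$ is $C^1$, then its eigenvalues have a $C^1$ parameterization on $\R$.
\item[(B)] If $A$ is twice differentiable, then its eigenvalues have a twice differentiable parameterization on $\R$.
\item[(C)] Let $1\le k\le\infty$, and let $\T^k\supset C^k$ be the class of differentiable functions whose derivative has a Taylor expansion of order $k-1$ at every point. If $A$ is $\T^k$, then its eigenvalues have a $\T^k$ parameterization on $\R$.
\item[(D)] If $A$ is $W^{2,1}_\loc$, then every $C^1$ parameterization of its eigenvalues is $W^{2,1}_\loc$.
\item[(E)] Let $2\le k<\infty$. If $A$ is $W^{k,1}_\loc$, for instance $C^k$, then for every continuous eigenvalue $\la$ the Peano derivative $\la^{[k]}$ exists almost everywhere and belongs to $L^{1/(k-1)}_\loc$.
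\end{enumerate}
\end{theorem}

All hypotheses on the regularity of $A$ are meant in the weak sense of Kriegl and Michor \cite{KM}. For self-adjoint operators, they obtained the conclusion of (A) from $C^{1,\alpha}$ and that of (B) from $C^\infty$. They asked for a $C^1$ curve without $C^1$ eigenvalues; by (A) there is none. Rainer \cite[Theorem 1.1]{R1} extended their results to normal operators and lowered $C^\infty$ to $C^{2,\alpha}$. For matrices, (A) goes back to Rellich \cite{Re} in the symmetric case, see also \cite[II, 6.8]{Ka}, and to \cite{R1} in the normal case. Local $C^1$ selections for operators also occur in the theory of spectral flow \cite{RS}. For Hermitian matrices, (D) was proved by Rainer \cite{R3} by a convexity argument.

Earlier results on higher derivatives need an extra hypothesis, such as quasianalyticity, definability, or finite order of contact of the eigenvalues; see \cite{AKLM, R1, R2} and the survey \cite{PR2}. The recent Sobolev results of \cite{PR3} concern first derivatives. To our knowledge, (C) and (E) are new for $k\ge3$ even for real symmetric matrices.

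The first example below shows that the integrability in (E) cannot be improved, and that $\T^k$ cannot be replaced by $C^2$ in the conclusion of (C), even for smooth curves. The second shows that a differentiable self-adjoint curve need not have a differentiable parameterization of its eigenvalues on $\R$. Semisimplicity without uniformity is not enough, as is known from \cite{R1}: the diagonalizable matrices $\bigl(\begin{smallmatrix}0&t\\t^2&0\end{smallmatrix}\bigr)$ have eigenvalues $\pm t^{3/2}$.

\subsection*{Definitions and remarks}
A function $f$ has an \emph{expansion of order $k$} at $s$ if there is a polynomial $q$ of degree $\le k$ with $f(s)=q(0)$ and $f(s+h)=q(h)+o(|h|^k)$. Order $\infty$ means every finite order, and the expansion is then a formal power series. If $f$ has an expansion $q$ of order $k$ for $h\ge0$, its (right) \emph{Peano derivative} is $f^{[k]}(s)=q^{(k)}(0)$. It equals $f^{(k)}(s)$ whenever the latter exists. Functions in $\T^k$ have expansions of order $k$ everywhere. We have $\T^1=C^1$, and $\T^2$ is the class of twice differentiable functions. The class $W^{k,1}_\loc$ consists of the $C^{k-1}$ functions $f$ with $f^{(k-1)}$ locally absolutely continuous.

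Let $X$ be the Banach space and $V$ the common domain, with the graph norm of $A(0)$. Then $A(t)\in L(V,X)$ by the closed graph theorem. We say that $A$ belongs to one of the classes above if $t\mapsto v(A(t)u)$ does, for all $u\in V$ and $v\in X^*$. A \emph{parameterization} of the eigenvalues is a finite or infinite sequence of functions whose values at each $t$ list the eigenvalues of $A(t)$ with their multiplicities.

We call $A$ \emph{uniformly semisimple} if every eigenvalue $z$ of every $A(t)$ is semisimple, and the norms of the corresponding Riesz projections are bounded uniformly in $z$ and locally uniformly in $t$. For matrices with real spectrum this is the familiar condition of strong hyperbolicity; see \cite[Appendix A]{Me}.

For $K\ge1$ let $S(N,K)$ be the set of complex $N\times N$ matrices $M$ such that, in the operator norm,
\[
\|(M-z)^{-1}\|\le K/\operatorname{dist}(z,\sigma(M))\qquad\text{for all }z\notin\sigma(M).
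\]
Normal matrices lie in $S(N,1)$. We shall also prove a local and a quantitative statement.
{\itshape
\begin{enumerate}
\item[(C1)] Let $A(t)$, for $t$ near $s$, be closed operators with arbitrary domains and with a common point $z_0$ of their resolvent sets. Let $z$ be an isolated point of the spectrum of $A(s)$ of finite algebraic multiplicity. Suppose that the eigenvalues of $A(t)$ near $z$ are semisimple, with uniformly bounded projections. Then \textup{(A)--(E)} hold near $s$ for these eigenvalues, if the regularity is required of $(A(t)-z_0)^{-1}$, again in the weak sense.
\item[(E1)] Let $2\le k<\infty$ and $p=1/(k-1)$. Let $J$ be a compact interval, let $M:J\to S(N,K)$ be $W^{k,1}$, and let $\la$ be a continuous eigenvalue of $M$. Then $\la^{[k]}$ exists almost everywhere, and
\[
\int_J|\la^{[k]}|^p\le C\,|M|_{k,J}^p,\qquad\text{where }\ |M|_{k,J}:=\sum_{j=1}^k|J|^{j-2}\int_J\|M^{(j)}\|
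\]
and $C$ depends only on $N$, $K$, and $k$.
\end{enumerate}}

\subsection*{Open problem}
Do (D) and (E) hold for $C^\infty$ curves with real spectrum, without any assumption of semisimplicity?

\subsection*{Applications}
Uniform semisimplicity holds whenever each $A(t)$ is normal for some inner product and these inner products are locally uniformly equivalent. So the theorem applies to the Laplacians of a smooth curve of metrics on a closed manifold. Their eigenvalues can be chosen in $\T^\infty\cap W^{2,1}_\loc$, with $\la^{[k]}\in L_\loc^{1/(k-1)}$ for all $k\ge2$.

It also applies to closed semibounded Hermitian forms $a_t$ whose common domain $W$ is densely and compactly embedded in a Hilbert space, if all functions $t\mapsto a_t(u,u)$ are of the required class. Indeed, by polarization and uniform boundedness, $a_t$ is locally Lipschitz in the norm of forms on $W$. So for $t$ in a compact interval and $c$ large, the forms $a_t+c$ are uniformly equivalent inner products on $W$. The associated operators in the antidual of $W$ have domain $W$ and are self-adjoint for the dual inner products.

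For example, let $a$ be a bounded Lipschitz function on $\R^n$ with positive infimum, and let $e\in\R^n$. Then the Dirichlet eigenvalues of $-\operatorname{div}(a(x+te)\nabla)$ on a bounded open set can be chosen $C^1$ in $t$. Here the weak $C^1$ property follows from the continuity of translation in $L^1$.

\subsection*{Example}
We refine the first example of \cite{KM}. Let $\Phi:[0,\infty)\to[0,\infty)$ be increasing with $\Phi(x)/x\to\infty$ as $x\to\infty$. \emph{There is a $C^\infty$ curve of real symmetric $2\times2$ matrices such that, for every continuous eigenvalue $\la$ and every $k\ge2$, the function $\Phi(|\la^{[k]}|^{1/(k-1)})$ is not integrable near $0$.} In particular $\la^{[2]}$ is unbounded near $0$.

Let $\chi$ be smooth, supported in $[-1,1]$, and equal to $1$ on $[-\frac12,\frac12]$. With $t_n=2^{-n}$, $a_n=2^{-n^2}$, and $0<\ep_n\le2^{-n-4}$, put
\[
A(t)=\sum_{n\ge1}a_n\,\chi\bigl(2^{n+3}(t-t_n)\bigr)\begin{pmatrix}t-t_n&\ep_n\\ \ep_n&t_n-t\end{pmatrix}.
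\]
The supports are disjoint, and $A$ is smooth for every choice of the $\ep_n$. For $|x|\le1$ we have $\la(t_n+\ep_nx)=\pm a_n\ep_ng(x)$, where $g(x)=\sqrt{1+x^2}$. So the integral in question over $|t-t_n|\le\ep_n$ equals
\[
\int_{-1}^1\ep_n\,\Phi\Bigl(\ep_n^{-1}\bigl(a_n|g^{(k)}(x)|\bigr)^{1/(k-1)}\Bigr)\,dx.
\]
By Fatou's lemma this tends to $\infty$ as $\ep_n\to0$. Choose $\ep_n$ so that it exceeds $n$ for $2\le k\le n$.

\subsection*{Uniformly diagonalizable matrices}
The set $S(N,K)$ is closed, since the spectrum is continuous, and it is invariant under $M\mapsto aM+b$ for scalars $a,b$. The resolvent of $M\in S(N,K)$ has simple poles with residues of norm $\le K$. Thus $M$ is diagonalizable with eigenprojections of norm $\le K$. Conversely, every such matrix lies in $S(N,NK)$.

By the Neumann series, each eigenvalue of any matrix $\tilde M$ is within $K\|\tilde M-M\|$ of $\sigma(M)$; this is the argument of Bauer and Fike \cite{BF}. Hence a continuous eigenvalue $\la$ of a curve $M$ in $S(N,K)$ satisfies
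\begin{equation}\tag{1}
|\la^{[1]}(t)|\le K\|M'(t)\|
\end{equation}
wherever both sides exist.

\claim{2}{Let $M_0\in S(N,K)$ be non-scalar. On a neighborhood $U$ of $M_0$ in the space of all matrices there are holomorphic maps $B_1,B_2$, with values in matrices of sizes $N_1,N_2<N$ and with bounded derivatives of each order, such that:
\begin{itemize}
\item $M$ is similar to $B_1(M)\oplus B_2(M)$;
\item the spectra of $B_1(M)$ and $B_2(M)$ stay in two disjoint compact sets;
\item $B_i(U\cap S(N,K))\subset S(N_i,K')$ for some $K'$.
\end{itemize}}

Since $M_0$ is diagonalizable, we can divide its spectrum into two nonempty parts. Let $P_i(M)$ be the Riesz projections for fixed contours around them. Take for $B_i(M)$ the matrix of $M$ on the range of $P_i(M)$ in the basis $(P_i(M)u_j)_j$, where $(u_j)$ is a basis of the range of $P_i(M_0)$. Its eigenprojections are restrictions of those of $M$. The claim follows for $U$ small.

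Note that, on an interval, a continuous eigenvalue of a curve in $U$ belongs to one fixed block.

\medskip
The resolvent of a $C^1$ curve is controlled only weakly, and this is the obstacle met in \cite{KM}. The next lemma avoids it by using only finitely many matrix coefficients.

\begin{reduction}
Let $A$ be as in the theorem, of class $\T^k$ with $1\le k\le\infty$, or of class $W^{k,1}_\loc$ with $k\ge2$. Then $A$ is locally Lipschitz into $L(V,X)$. Let $D$ be an open disc whose boundary misses $\sigma(A(s))$. Then there is an open interval $I\ni s$ such that $\partial D$ misses $\sigma(A(t))$ for $t\in I$, and the eigenvalues of $A(t)$ in $D$ are, with multiplicities, those of a curve $M:I\to S(N,K)$ of the same class as $A$.
\end{reduction}

We call $I\times D$ a \emph{box}. The trivial case $N=0$ is allowed.

\begin{proof}
The curve $M$ will not depend on $k$, so let $k$ be finite. Let $Y$ be the completed projective tensor product of $V$ and $X^*$. The pairing $\langle T,u\otimes v\rangle=v(Tu)$ embeds $L(V,X)$ isometrically in $Y^*$.

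Fix a compact interval $J$. In the Sobolev case let $\mathcal B=W^{k,1}(J)$. In the case $\T^k$ fix also $\tau\in J$, and let $\mathcal B$ consist of all $f\in C^1(J)$ with
\[
f'(t)=\sum_{0\le j<k-1}c_j(t-\tau)^j+(t-\tau)^{k-1}g(t),\qquad g\in C(J),
\]
normed by $|f(\tau)|+\sum|c_j|+\|g\|_\infty$. In both cases $\mathcal B$ is a Banach space, continuously embedded in $C^1(J)$. The bilinear map $(u,v)\mapsto v(A(\cdot)u)\in\mathcal B$ is separately continuous by the closed graph theorem, hence bounded. Therefore
\[
Y\to\mathcal B,\qquad y\mapsto\langle A(\cdot),y\rangle,
\]
is a bounded linear map. In particular $A$ is Lipschitz on $J$ in norm, and has a bounded, weak* continuous, weak* derivative $A'(t)\in Y^*$.

For $T$ near $A(s)$ in $L(V,X)$ and $z\in\partial D$, the inverse $R=(T-z)^{-1}\in L(X,V)$ exists and is holomorphic in $T$. Put $P(T)=-\frac1{2\pi i}\int_{\partial D}R\,dz$. Choose a basis $u_1,\dots,u_N$ of the range of $P(A(s))$, and $v_l\in X^*$ with $v_l(u_j)=\delta_{lj}$. Define
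\[
G_r(T)=\Bigl(-\frac1{2\pi i}\int_{\partial D}z^r\,v_l(Ru_j)\,dz\Bigr)_{l,j}\quad(r=0,1),\qquad F=G_0^{-1}G_1 .
\]
Projections close to each other have equal rank. So for $t$ near $s$ the vectors $P(A(t))u_j$ form a basis of the range of $P(A(t))$, and $M(t):=F(A(t))$ is the matrix of $A(t)$ in this basis. The coordinate maps and their inverses are uniformly bounded. Hence $M(t)\in S(N,K)$ for some $K$.

The derivative of $T\mapsto v(Ru)$ in the direction $T_1$ is $-\langle T_1,Ru\otimes(v\circ R)\rangle$. Thus each entry $\varphi$ of $F$ satisfies $d\varphi(T)T_1=\langle T_1,\Psi(T)\rangle$, where $\Psi$ is holomorphic \emph{with values in $Y$}. Put $f=\varphi\circ A$ and $\psi=\Psi\circ A$, and let $J$ now lie in their domain. Since $A$ is Lipschitz,
\[
f(t+h)-f(t)=\langle A(t+h)-A(t),\psi(t)\rangle+O(h^2),
\]
and therefore
\begin{equation}\tag{3}
f'(t)=\langle A'(t),\psi(t)\rangle .
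\end{equation}

\emph{The case $\T^k$.} The boundedness of $Y\to\mathcal B$ gives
\[
A'(\tau+h)=\sum_{0\le j<k-1}C_jh^j+h^{k-1}\Gamma(h),
\]
where $C_j\in Y^*$ and $\Gamma$ is bounded and weak* continuous. By integration, $A(\tau+h)$ is a polynomial of degree $\le k-1$ up to $O(|h|^k)$ in norm. Its coefficients lie in the closed subspace $L(V,X)$. So $\psi$ has an expansion of order $k-1$ at $\tau$ in the norm of $Y$. Moreover $\langle\Gamma(h),\psi(\tau+h)\rangle$ is continuous at $h=0$. By (3), $f'$ has an expansion of order $k-1$ at $\tau$.

\emph{The case $W^{k,1}$.} The weak* derivatives $A^{(j)}$, $j\le k-1$, are bounded and weak* continuous on $J$. So $A$ is $C^{k-2,1}$ in norm, and so is $\psi$. By (3) and the Leibniz rule, $f^{(k-1)}$ is the sum of a Lipschitz function and the continuous function $g=\langle A^{(k-1)},\psi\rangle$.

The operator $L:Y\to L^1(J)$, $Ly=\langle A(\cdot),y\rangle^{(k)}$, is bounded. For $\tau_0<\dots<\tau_n$ in $J$ we get
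\[
\bigl\|\max_i|L\psi(\tau_i)|\bigr\|_{L^1}\le\|L\|\Bigl(\|\psi(\tau_0)\|+\sum_{i\ge1}\|\psi(\tau_i)-\psi(\tau_{i-1})\|\Bigr)\le C .
\]
By monotone convergence, $w=\sup_{\tau\in J\cap\mathbb Q}|L\psi(\tau)|$ is integrable. For $a<b$ in $J$ with $a$ rational,
\[
|g(b)-g(a)|\le\Bigl|\int_a^bL\psi(a)\Bigr|+\|A^{(k-1)}(b)\|\,\|\psi(b)-\psi(a)\|\le\int_a^b(w+C).
\]
By continuity the resulting bound holds for all $a<b$. So $g$ is absolutely continuous.
\end{proof}

\subsection*{Escape example}
\emph{There is a curve of self-adjoint operators in $\ell^2$, with common domain $V$ and compact resolvent, which is differentiable into $L(V,\ell^2)$, but whose eigenvalues have no differentiable parameterization on $\R$.}

Choose a smooth curve $B$ of real symmetric $2\times2$ matrices on $[0,1]$, equal to $\diag(0,1)$ near both ends, as follows. On $[0,\frac12]$ let $B=\diag(\beta,1-\beta)$, where $\beta$ is nondecreasing from $0$ to $1$ and has positive derivative where $\beta=\frac12$. On $[\frac12,1]$ conjugate $\diag(1,0)$ back to $\diag(0,1)$ by rotations.

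Let $A_0e_n=ne_n$ and $t_n=-1/\log(n+1)$ for $n\ge1$. For $t\in[t_n,t_{n+1}]$ let $A(t)$ be $n+B\bigl(\frac{t-t_n}{t_{n+1}-t_n}\bigr)$ on the span of $e_n,e_{n+1}$, and $A_0$ on its orthogonal complement. For all other $t$ let $A(t)=A_0$.

The curve is smooth off $0$. On $[t_n,t_{n+1}]$ we have $\|A(t)-A_0\|_{L(V,\ell^2)}\le1/n$, so $A(t)-A_0=O(|t|^k)$ for every $k$. A differentiable eigenvalue with $\la(t_n)=n$ must follow $n+\beta$ through the transversal crossing, so $\la(t_{n+1})=n+1$. Thus the eigenvalue with $\la(t_1)=1$ is unbounded as $t\nearrow0$.

In this example the $t$-derivative of the resolvent is $O(n^{-1}\log^2n)$ on $[t_n,t_{n+1}]$, so the resolvent is $C^1$ in norm. Hence (C1) has no global counterpart. For the same reason, the variant (D1) in \cite{KM} holds globally only with the local bound for $A'$ in $L(V,H)$ that is used in its proof. Their main theorem is not affected.

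\subsection*{Proof of the theorem}
Parts (A) and (B) are the cases $k=1,2$ of (C). By the Reduction Lemma, (E) follows from (E1), and (D) follows from its special case for curves in $S(N,K)$.

The proof of that lemma uses the spectral hypotheses only for the part of the spectrum in $D$. For (C1), apply it to the bounded operators $(A(t)-z_0)^{-1}$, with $V=X$ and a small disc around $(z-z_0)^{-1}$. Then apply the results for matrices proved below to $z_0+M(t)^{-1}$.

It remains to prove (C), (E1), and (D) for matrices.

\subsection*{Proof of (C)}
We begin at a single point, with the procedure of division and splitting used in \cite{AKLM, R1, R2}.

\claim{4}{Let $0\le k\le\infty$, and let a curve $M$ in $S(N,K)$ have an expansion of order $k$ at $0$. Then near $0$ its eigenvalues can be listed by functions $\nu_1,\dots,\nu_N$, not necessarily continuous off $0$, which have expansions of order $k$ at $0$.}

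We use induction on $N$. Subtracting $\frac1N\operatorname{Trace}M$, we may assume that $M$ is traceless. If the expansion of $M$ is zero, which covers $N=1$, then any listing works because $|\nu_i|\le\|M\|$. Otherwise $M=t^m\tilde M$ for a finite $m\le k$, where $\tilde M$ has an expansion of order $k-m$ and $\tilde M(0)\ne0$. Since $S(N,K)$ is closed, it contains $\tilde M(0)$. This matrix is traceless, hence non-scalar. Apply the induction hypothesis to the blocks $B_i\circ\tilde M$ from (2), and multiply their eigenvalues by $t^m$.

\claim{5}{Let $\La(t)$ be an unordered $N$-tuple of complex numbers, listed near $s$ by functions $\nu_i$ with expansions $q_i$ of order $k$ at $s$. Then a continuous selection of $\La$ on a one-sided punctured neighborhood of $s$ has one of the $q_i$ as its one-sided expansion. If $N$ continuous selections list $\La$ there, their expansions are $q_1,\dots,q_N$ up to order.}

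Choose a finite $l\le k$ such that different $q_i$ have different truncations $\bar q_i$ at degree $l$. For a small $c>0$ and all small $h\ne0$, the open discs of radius $c|h|^l$ about the points $\bar q_i(h)$ are disjoint for different $q_i$. The disc belonging to $q_i$ contains exactly those $\nu_j(s+h)$ for which $q_j=q_i$. A continuous selection cannot change discs, and (5) follows.

\medskip
Now fix $1\le k\le\infty$. Call a function on an open interval \emph{regular} if it has an expansion of order $k$ at every point. Call a family $\La(t)$ of unordered $N$-tuples \emph{regular} if it satisfies the hypothesis of (5) at every point. The next proof follows the pattern of the selection arguments in \cite[II, \S5]{Ka} and \cite{KM}.

\begin{selection}
A regular family $\La$ on an open interval $I$ can be parameterized by regular functions. If a regular selection $\mu$ is removed from $\La$, the remaining family is regular.
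\end{selection}

\begin{proof}
By (5), two regular parameterizations near a point $s$ have the same expansions at $s$ up to order. After renumbering they can be pasted at $s$. So on any open interval local existence implies global existence.

We use induction on $N$, the case $N=1$ being trivial. Let $Z$ be the closed set where all entries of $\La$ coincide, and $Z'$ the set of its accumulation points in $I$. Near a point outside $Z$, the family splits into two smaller regular families lying in disjoint open sets, and induction applies. On both sides of an isolated point of $Z$ we therefore have regular parameterizations, and by (5) they can be joined regularly. This gives a regular parameterization on each component of $I\setminus Z'$. Extend it to $Z'$ by the common value. At $s\in Z'$ all $q_i$ coincide, because the discs in the proof of (5) are disjoint. So every selection has an expansion at $s$.

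For the second assertion fix $s$. By (5) we may assume that $\mu$ has the expansion $q_1$ at $s$. Near $s$ we then have $\mu(t)=\nu_{j(t)}(t)$ with $q_{j(t)}=q_1$. Exchange the values $\nu_1(t)$ and $\nu_{j(t)}(t)$ for each $t$. This changes no expansion and makes $\nu_1=\mu$.
\end{proof}

\claim{6}{Every regular eigenvalue of a $\T^k$ curve $M$ in $S(N,K)$ is $\T^k$.}

We may take $k$ finite and work at $0$. For $r\ge0$ let $\E^r$ be the class of differentiable functions $f$ on some $(0,\ep)$ for which there is a polynomial $q$ of degree $\le r$ with
\[
f-q=o(t^r),\qquad t(f-q)'=o(t^r)\qquad(t\searrow0).
\]
Related classes are used in \cite{R2}. By the chain rule, $\E^r$ is preserved by maps holomorphic near $q(0)$. For $m\le r$ we have $t^m\E^{r-m}\subset\E^r$, and $f/t^m\in\E^{r-m}$ if $t^m$ divides $q$.

We show that a differentiable eigenvalue $\la$ of an $\E^r$ curve $M$ in $S(N,K)$ is in $\E^r$, by the induction of (4). Let $M$ be traceless. If its polynomial is zero, use $|\la|\le\|M\|$ and (1). Otherwise $M=t^m\tilde M$ as before, and for small $t>0$ the function $\la/t^m$ is a differentiable eigenvalue of one block $B_i\circ\tilde M\in\E^{r-m}$. So $\la\in t^m\E^{r-m}\subset\E^r$.

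Apply this with $r=k$ on both sides of $0$. If $q$ is the expansion of the regular eigenvalue $\la$, we get $\la'(t)=q'(t)+o(|t|^{k-1})$. Also $\la'(0)=q'(0)$. This proves (6).

\claim{7}{Let $A$ be as in \textup{(C)}, and let $J$ be a compact interval. There is a constant $C$ such that $\log(1+|\la|)$ is $C$-Lipschitz for every differentiable eigenvalue $\la$ of $A$ on a subinterval of $J$.}

This extends the Gronwall estimate of \cite{KM}. We have $\|u\|_V\le C(\|u\|+\|A(t)u\|)$ for each $t$ by the open mapping theorem, and uniformly on $J$ because $A$ is continuous in norm. Fix $t$, and let $P$ be the Riesz projection of $A(t)$ for $z=\la(t)$. Let $u_h$ be an eigenvector of $A(t+h)$ for $\la(t+h)$ with $\|u_h\|=1$.

The Riesz projections of $A(t+h)$ for a small disc about $z$ fix $u_h$ and tend to $P$ in $L(X,V)$. So $\|u_h-Pu_h\|_V\to0$. Hence $\|Pu_h\|\to1$ and $\limsup\|u_h\|_V\le C(1+|z|)$. By semisimplicity $PA(t)=zP$ on $V$, which gives
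\[
(\la(t+h)-z)\,Pu_h=P\,(A(t+h)-A(t))\,u_h .
\]
Since $A$ is Lipschitz and $\|P\|$ is uniformly bounded, $|\la'|\le C(1+|\la|)$. This proves (7).

\medskip
Let $\La_0(t)$ be the spectrum of $A(t)$ with multiplicities. By (4), its part in any box is a regular family. Suppose that $\La_n$ arises from $\La_0$ by successively removing regular selections $\la_1,\dots,\la_n$ defined on $\R$. For a box $I\times D$, each $\la_i(I)$ is contained in $D$ or disjoint from it. So by the Selection Lemma the part of $\La_n$ in any box is again regular.

\emph{Through each point $(t_0,z)$ with $z\in\La_n(t_0)$ there passes a regular selection of $\La_n$ defined on $\R$.} Indeed, there is one near $t_0$ by the Selection Lemma. Take a maximal extension $\la$, and suppose that its domain has a finite endpoint $b$. By (7), $\la$ is bounded near $b$. So near $b$ its graph lies in a box $I\times D$ with $b\in I$ and $D$ large. Parameterize $\La_n$ regularly in this box. By (5), the one-sided expansion of $\la$ at $b$ agrees with the expansion of one of these functions. That function continues $\la$ regularly beyond $b$, a contradiction.

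List the eigenvalues of $A(0)$ as $z_1,z_2,\dots$. The list is finite, or $|z_n|\to\infty$. Choose inductively a regular selection $\la_n$ of $\La_{n-1}$ on $\R$ with $\la_n(0)=z_n$. Fix $(t,z)$. If $z\in\La_n(t)$, then a regular selection of $\La_n$ through $(t,z)$ takes at $0$ a value $z_j$ with $j>n$. By (7), $|z_j|$ is bounded independently of $n$. This is impossible if $n$ is large, or is the length of a finite list. So the $\la_n$ exhaust every eigenvalue with its multiplicity. They are $\T^k$ by (6) and the Reduction Lemma. \qed

\subsection*{Proof of (E1)}
The curve $M$ has an expansion of order $k$ wherever $M^{(k-1)}$ is differentiable, thus almost everywhere. By (4) and (5), $\la^{[k]}$ exists at these points. It is a limit of $k$-th order difference quotients, hence measurable.

Replacing $M$ by $x\mapsto cM(a+hx)$, with $c,h>0$, multiplies both sides of the inequality by $(ch)^p$, because $kp-1=p$. We also note that
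\[
|J|^{j-1}\sup_J\|M^{(j)}\|\le|M|_{k,J}\quad(1\le j<k),\qquad |M|_{k,J'}\le2|M|_{k,J}\quad(J'\subset J).
\]

We use induction on $N$, for all $K$ and $k$ at once. For $N=1$ the assertion is H\"older's inequality. Since $|x+y|^p\le|x|^p+|y|^p$, we may assume from now on that $M$ is traceless. Below, $C$ denotes constants depending only on $N,K,k$, and on $L$ where it occurs.

The scheme of splitting and then summing over a cover with overlap two is taken from Parusi\'nski and Rainer \cite{PR1}. Splitting alone would give a logarithmically divergent sum where $M$ is nearly linear. The cancellation in (9) removes this divergence.

\claim{8}{The inequality \textup{(E1)} holds if $|J|\,|M|_{k,J}\le L\min_J\|M\|$, with a constant depending also on $L$.}

Unless $M=0$, we may assume $J=[0,1]$ and $\min\|M\|=1$. Then $\|M'\|\le L$, and $M$ lies in the compact set of traceless matrices in $S(N,K)$ with norm in $[1,1+L]$. Cover this set by finitely many neighborhoods from (2). Using a Lebesgue number, divide $J$ into a fixed number of equal intervals $J'$, each mapped by $M$ into one of these neighborhoods.

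On $J'$ the function $\la$ is an eigenvalue of one block $B_i\circ M$. For $1\le j\le k$, each term of $(B_i\circ M)^{(j)}$ is a bounded multilinear expression in derivatives of $M$ of positive order. At most one of them has order $k$, and those of lower order are bounded by $L$. So $|B_i\circ M|_{k,J'}\le C|M|_{k,J}$, and the induction hypothesis gives (8).

\claim{9}{Let $J=[1,2]$ or $[-2,-1]$, and let $|M|_{k,J}\le L\min_J\|M\|$. Then for every constant matrix $M_1$, with $E(t)=M(t)-tM_1$,
\[
\int_J|\la^{[k]}|^p\le C\,\|E\|_{W^{k,1}(J)}^p .
\]}

The function $\mu=\la/t$ is an eigenvalue of $\hat M=M/t=M_1+E/t$, and $|\hat M|_{k,J}\le C\|E\|_{W^{k,1}}$. The same bound with $M_1=0$ gives $|\hat M|_{k,J}\le C\min\|\hat M\|$, so (8) applies to $\hat M$. Now
\[
\la^{[k]}=t\mu^{[k]}+k\mu^{[k-1]} .
\]
The first term is estimated by (8). For the second use (1) if $k=2$. If $k\ge3$, use (8) with $k-1$ in place of $k$:
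\[
\int_J|\mu^{[k-1]}|^p\le\Bigl(\int_J|\mu^{[k-1]}|^{1/(k-2)}\Bigr)^{(k-2)p}\le C|\hat M|_{k-1,J}^p\le C|\hat M|_{k,J}^p .
\]

\claim{10}{Put $\delta=1/(12k)$ and $\theta(t,h)=\max_{0\le j<k}h^{j-k+1}\|M^{(j)}(t)\|$. The inequality \textup{(E1)} holds on $J=[t,t+h]$ if $\int_J\|M^{(k)}\|\le\delta\,\theta(t,h)$.}

The hypothesis is invariant under rescaling, so let $J=[0,1]$. If $\|M(0)\|\ge2|M|_{k,J}$, then (8) applies. Otherwise $0<\theta(0,1)\le2|M|_{k,J}$. So we may normalize $\theta(0,1)=1$, and it suffices to bound the integral by a constant.

Taylor's formula, from $0$ to $t$ and from $t$ to $0$, gives
\[
6\delta\le\max_{0\le j<k}\|M^{(j)}(t)\|\le k+1\qquad(t\in J).
\]
In particular $|M|_{k,J'}\le C$ for all $J'\subset J$. Divide $J$ into intervals of length $\delta/(k+1)$, and fix one of them. There are $m<k$ and a constant matrix $M_*$ such that $\|M_*\|\ge6\delta$ and $\|M^{(m)}-M_*\|\le\delta$ on this interval. If $m=0$, then (8) applies. Let $m\ge1$.

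\emph{A lower bound for $\|M\|$.} Choose a real linear functional $\ell_0$ of norm $1$ with $\ell_0(M_*)=\|M_*\|$. Consider the functionals $\ell=(2\ell_0\pm e)/3$, where $e$ runs through the real and imaginary parts of the matrix entries. They have norm $\le1$ and span the real dual space. Each function $f=\ell\circ M$ satisfies $f^{(m)}\ge\delta$. By Rolle's theorem, $f$ and $f'$ have at most $m$ zeros each. Cutting at all these zeros, we get at most $C$ intervals $[a,b]$ on which every $|f|$ is monotone. Fix one of them. We assert that
\begin{equation}\tag{11}
\omega(h):=h^m+\sum_{0\le j<m}\|M^{(j)}(a)\|\,h^j\le C\|M(a+h)\|\qquad\text{for }0<h\le\tfrac{b-a}2 .
\end{equation}

By monotonicity, $|f(a+h)|=\max_{J'}|f|$, where $J'$ is $[a,a+h]$ or $[a+h,a+2h]$. The $m$-th difference of $f$ on $J'$ with step $h/m$ is at least $\delta(h/m)^m$. So $h^m\le C|f(a+h)|$. Let $q$ be the Taylor polynomial of $f$ at $a$ of degree $m-1$. Since $|f-q|\le Ch^m$ on $J'$, we get $\max_{J'}|q|\le C|f(a+h)|$. All norms on polynomials of degree $<m$ are equivalent. After rescaling, this gives $|f^{(j)}(a)|h^j\le C|f(a+h)|$ for $j<m$. Taking all $\ell$ together proves (11).

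\emph{Dyadic intervals.} The intervals $J_h=[a+h,a+2h]$, with $h=2^{-n}(b-a)$ and $n\ge2$, cover $(a,\frac{a+b}2]$. We have
\[
h|M|_{k,J_h}=\sum_{j=1}^kh^{j-1}\int_{J_h}\|M^{(j)}\|\le C\omega(h)\le C\min_{J_h}\|M\| .
\]
Here the terms with $j\le m$ are estimated by Taylor's formula at $a$, and those with $j>m$ are at most $Ch^m$. So (9) applies to $x\mapsto h^{-1}M(a+hx)$ on $[1,2]$. This rescaling leaves the integral of $|\la^{[k]}|^p$ unchanged. Take $M_1=M'(a+h)$. Then $E'(1)=0$,
\[
E(1)=\frac1h\Bigl(M(a)-\int_0^hyM''(a+y)\,dy\Bigr),\qquad
\int_1^2\|E^{(j)}\|=h^{j-2}\int_{J_h}\|M^{(j)}\|\quad(2\le j\le k).
\]
With $\alpha=\|M(a)\|$ we conclude that
\[
\int_{J_h}|\la^{[k]}|^p\le C\Bigl(\frac\alpha h+\eta(h)\Bigr)^p,\qquad
\eta(h):=h+\frac1h\int_0^{2h}y\,\|M''(a+y)\|\,dy .
\]

The sum of $\eta(h)^p$ over our values of $h$ is at most $C$. For $k\ge3$ this follows from $\eta(h)\le Ch$. For $k=2$ we have $p=1$, and it follows from $\sum_{h\ge y/2}y/h\le4$. Also $\sum_{h\ge\alpha}(\alpha/h)^p\le C$. So the intervals $J_h$ with $h\ge\alpha$ together contribute at most $C$.

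The remaining $J_h$, if there are any, fill an interval $(a,a+r]$ with $r<2\alpha$. On it $\|M\|\ge\alpha/C$ by (11). So (8) applies to $[a,a+r]$ and gives a contribution of at most $C$. The right half of $[a,b]$ is treated in the same way, expanding at $b$ and using $[-2,-1]$ in (9). This proves (10).

\medskip
We turn to the general case, with $J=[0,1]$. Let $Z$ be the set where $M,M',\dots,M^{(k-1)}$ all vanish. From $|\la|\le\|M\|$ we get $|\la^{[k]}|\le\|M^{(k)}\|$ almost everywhere on $Z$. So $Z$ contributes at most $|M|^p_{k,J}$.

For $t\in[0,1)\setminus Z$, the function $h\mapsto\theta(t,h)$ is positive, continuous, and nonincreasing. So there is a largest $h=h(t)\in(0,1-t]$ for which the hypothesis of (10) holds. Put $I_t=(t,t+h)$. If $t+h=1$, then (10) bounds the integral over $I_t$ by $C|M|_{k,J}^p$. If $t+h<1$, then the hypothesis of (10) holds with equality, and Taylor's formula gives
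\[
|M|_{k,I_t}\le Ch^{k-2}\theta(t,h)\le Ch^{k-2}\int_{I_t}\|M^{(k)}\|.
\]
Since $(k-2)p=1-p$, in this case (10) yields
\begin{equation}\tag{12}
\int_{I_t}|\la^{[k]}|^p\le C\,|I_t|^{1-p}\Bigl(\int_{I_t}\|M^{(k)}\|\Bigr)^p .
\end{equation}

The open set $O=\bigcup_tI_t$ contains all but countably many points of $[0,1)\setminus Z$, because the intervals $I_t$ with $t\notin O$ are pairwise disjoint. Cover a compact subset of $O$ by a minimal finite family of intervals $I_t$. No point lies in three of them, and at most one of them ends at $1$. By H\"older's inequality, the sum of (12) over the others is at most $C(\int_J\|M^{(k)}\|)^p$. So the integral over the compact set is at most $C|M|_{k,J}^p$. Exhausting $O$ by compact sets completes the proof. \qed

\subsection*{Proof of (D)}
Let $\la$ be a $C^1$ eigenvalue of a $W^{2,1}$ curve $M:J\to S(N,K)$. By (E1), $\la^{[2]}\in L^1(J)$. We exclude a singular part of $\la'$ by adapting an argument from \cite{R3}.

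We use induction on $N$ and assume that $M$ is traceless. Let $Z=\{t:M(t)=0\}$. Off $Z$, by (2) and the induction hypothesis, $\la'$ is locally absolutely continuous, with derivative $\la^{[2]}$ almost everywhere. On $Z$ we have $\la=0$, so $\la'=0$ at the accumulation points of $Z$. Thus $\la'(Z)$ is countable.

Let $g$ be the real or imaginary part of $\la'$. For $a<b$ in $J$, the intermediate value theorem gives
\[
|g(b)-g(a)|\le\operatorname{meas}\,g([a,b]\setminus Z)\le\int_a^b|\la^{[2]}| .
\]
Hence $\la'$ is absolutely continuous on $J$. \qed

\end{document}
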